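\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks[1]

\title[Optimal rates for the jump-modified MMD flow]{Optimal Convergence Rates for the Jump-Modified Wasserstein Gradient Flow of Maximum Mean Discrepancy with Energy Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Desai, Liu, Roplekar, and Rosenzweig added downhill jumps to the Wasserstein gradient flow of the squared maximum mean discrepancy (MMD) with kernel $-|z|^q$, $0<q<2$. They proved convergence to the target, without a rate, for data with finite second moments. We remove the second-moment hypothesis, so that every solution in their well-posedness class converges. We then determine the rate when the target is square-integrable with light tails and the jumps are isotropic, as in their Gaussian model. If the initial density has a finite moment of order $r$, where $\max\{1,q\}\le r\le2$, the squared MMD is $O(t^{-(2r-q)/(r+2-q)})$. In particular, it is $O(t^{-1})$ for $r=2$. The exponent is optimal for every admissible dimension, $q$, and $r$. The proof combines a global \L{}ojasiewicz inequality with a moment bound that is uniform in time.
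\end{abstract}
\maketitle

\section{Introduction}
The Wasserstein gradient flow of the maximum mean discrepancy (MMD) is used to move a source distribution toward a target in sampling and generative modeling \cite{AKSG}. For the energy kernels
\[
 K(z)=-|z|^q,\qquad 0<q<2,
\]
this flow can have singular critical points other than the target \cite{RSW}. Desai, Liu, Roplekar, and Rosenzweig \cite{DLRR} removed this obstruction by letting mass jump to points where the first variation is smaller. They proved that the modified flow converges to the target when the data have finite second moments.

Their proof uses compactness and gives no rate. In \cite[Section~5]{DLRR}, they ask for a \L{}ojasiewicz inequality between the energy and its dissipation, for a class of densities that contains the trajectory and on which the constant is uniform, and for a bound on the time needed to enter that class.

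We answer this question for light-tailed targets and isotropic jumps. The class is a sublevel set of a moment, the entry time is zero, and the resulting decay exponent is optimal. The two parts of the dynamics have separate roles: jumps control the energy near the target, and transport controls the energy carried by distant mass. We also show that qualitative convergence needs no hypothesis beyond those of well-posedness.

\subsection{The jump-modified flow}
Write $\cM_a(\nu)=\int|x|^a\,d\nu$, and let $\cP_a$ be the set of probability measures on $\R^d$ for which this moment is finite. We identify a density with its measure and write $\langle x\rangle=(1+|x|^2)^{1/2}$. The following hypotheses are those of the well-posedness theorem \cite[Theorem~1.2]{DLRR}. They are in force throughout.

\begin{assumption}\label{ass:basic}
We have $0<q<2$, $d+q\ge2$, and $r\ge\max\{1,q\}$. The exponent $p$ satisfies $d/(d+q-2)<p\le\infty$ if $d+q>2$, and $p=\infty$ if $d=q=1$. The source $\rho_0$ and the target $\mu$ belong to $\cP_r\cap L^p$. The proposal $\kappa\in\cP_{r+1}$ is a density with full support. The spatial rate $\lambda$ is bounded, Lipschitz, and everywhere positive.
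\end{assumption}

For $\rho\in\cP_r\cap L^p$, the first variation, energy, and jump flux are
\begin{gather*}
 f=f_\rho=K*(\rho-\mu),\qquad
 E=E(\rho)=\operatorname{MMD}_q(\rho,\mu)^2=\frac12\int f\,d(\rho-\mu),\\
 dj(x,z)=\lambda(x)[f(x)-f(x+z)]_+\,\kappa(z)\,dz\,d\rho(x).
\end{gather*}
The equation introduced in \cite{DLRR} is
\begin{equation}\label{eq:pde}
 \partial_t\rho_t=\nabla\cdot(\rho_t\nabla f_{\rho_t})+J(\rho_t),
 \qquad \int\varphi\,dJ(\rho)=\iint\bigl(\varphi(x+z)-\varphi(x)\bigr)\,dj(x,z),
\end{equation}
and its dissipation is
\[
 D=D(\rho)=\int|\nabla f|^2\,d\rho+\iint\lambda(x)[f(x)-f(x+z)]_+^2\,\kappa(z)\,dz\,d\rho(x).
\]
We denote by $(\rho_t)_{t\ge0}$ the unique global weak solution, and set $E_t=E(\rho_t)$ and $D_t=D(\rho_t)$. The \emph{Gaussian model} is the example of \cite{DLRR}: the proposal is the centered Gaussian with covariance $\beta^2I$, and $\lambda(x)=\min\{W_1(\delta_x,\mu)^2,\lambda_\infty\}$ for a fixed cap $\lambda_\infty>0$.

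\subsection{Main results}
Our first theorem removes the restriction $r\ge2$ from \cite[Theorem~1.4]{DLRR}, for the source, the target, and the proposal.

\begin{theorem}[Convergence to the target]\label{thm:convergence}
Under Assumption~\ref{ass:basic} alone, $\operatorname{MMD}_q(\rho_t,\mu)\to0$ as $t\to\infty$.
\end{theorem}

The rates use quantitative hypotheses. The constant $\Lambda\ge16$ below depends only on $d$ and $q$; it is fixed in Proposition~\ref{prop:static}.

\begin{assumption}\label{ass:rate}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Nondegenerate jumps.)} There is a continuous nondecreasing function $W$ on $[0,\infty)$, with $W(R)\ge1+R$, such that $\lambda(x)\kappa(y-x)\ge1/W(R)$ whenever $|x|,|y|\le R$.
\item \textup{(Light target.)} $\int\bigl(\mu(y)+\mu(y)^2\bigr)W(\Lambda|y|)^8\,dy<\infty$.
\item \textup{(Isotropy.)} The proposal is radial, bounded, and in $\cP_6$. Outside some ball, $\lambda$ equals a constant $\lambda_\infty$.
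\end{enumerate}
\end{assumption}

Condition (i) says that $\kappa$ is locally bounded away from zero, and (ii) then holds for every compactly supported $\mu\in L^2$. The Gaussian model satisfies (i) and (iii) with $W(R)=Ce^{2R^2/\beta^2}$. It also satisfies (ii) for any bounded sub-Gaussian target once $\beta$ is large enough. For constant $\lambda$ and $\kappa\propto\langle z\rangle^{-d-7}$, all three conditions hold for every bounded target in $\cP_{8(d+7)}$.

For $1\le a\le2$, define
\[
 \gamma_a=\frac{2a-q}{a+2-q},\qquad
 \cN_a(\nu)=\sup_{L\ge1}L^{a-2}\Bigl(1+\int\min\{|x|,L\}^2\,d\nu\Bigr).
\]
Thus $\gamma_2=1$, $\cN_2=1+\cM_2$, and $\cN_1\le\cN_a\le1+\cM_a$. For $a<2$, the quantity $\cN_a(\nu)$ is finite exactly when $\nu(|x|\ge L)=O(L^{-a})$.

\begin{theorem}[\L{}ojasiewicz inequality]\label{thm:loj}
Suppose that Assumption~\ref{ass:rate}\textup{(i)--(ii)} holds, and let $1\le a\le2$. There is $C<\infty$ such that every $\rho\in\cP_r\cap L^p$ with $\cN_a(\rho)<\infty$ satisfies
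\[
 E(\rho)^{1+1/\gamma_a}\le C\,\cN_a(\rho)^{\frac{4-q}{2a-q}}\,D(\rho).
\]
In particular, $E(\rho)^2\le C(1+\cM_2(\rho))D(\rho)$.
\end{theorem}

The main result is that the moment in this inequality stays bounded along the flow.

\begin{theorem}[Rate of convergence]\label{thm:rate}
Suppose that Assumption~\ref{ass:rate} holds, that $1\le a\le2$, and that $\cN_a(\rho_0)<\infty$. Then, for all $t\ge0$,
\[
 \cN_a(\rho_t)\le C,\qquad \operatorname{MMD}_q(\rho_t,\mu)^2\le C(1+t)^{-\gamma_a}.
\]
For fixed $\mu,\kappa,\lambda$, the constant depends on $\rho_0$ only through an upper bound for $\cN_a(\rho_0)$. In particular, if $\rho_0\in\cP_2$, then the second moments are bounded uniformly in time and $E_t\le C/(1+t)$.
\end{theorem}

One may always take $a=\min\{r,2\}$. Neither density is required to be smooth or bounded below, and there is no smallness condition.

\begin{theorem}[Optimality]\label{thm:lower}
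Suppose that Assumption~\ref{ass:rate} holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r<a<2$ and $\rho_0(|x|\ge L)\asymp L^{-a}$ as $L\to\infty$, then $E_t\asymp t^{-\gamma_a}$ as $t\to\infty$.
\item If $\rho_0(|x|\ge L)\asymp(L\log L)^{-2}$ as $L\to\infty$, then $\rho_0\in\cP_2$ and $\limsup_{t\to\infty}t(\log t)^4E_t>0$.
\end{enumerate}
\end{theorem}

Consequently, for each $r\in[\max\{1,q\},2]$ and each target covered by Theorem~\ref{thm:rate}, no exponent larger than $\gamma_r$ is valid for all $\rho_0\in\cP_r\cap L^\infty$.

Without a light target or isotropic jumps, we still obtain a rate, which we do not claim to be optimal. Set
\[
 \tau(R)=\Bigl(\int_{|y|\ge R}|y|^2\,d\mu(y)\Bigr)^{1/2}.
\]

\begin{proposition}[General targets and proposals]\label{prop:general}
Suppose that Assumption~\ref{ass:rate}\textup{(i)} holds, $\mu\in\cP_2$, and $\kappa\in\cP_4$. There are $\gamma>0$ and $C<\infty$, depending on $\rho_0$ only through an upper bound for $\cN_1(\rho_0)$, such that
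\[
 E_t\le C\tau(R)^2+CW(\Lambda R)\,t^{-\gamma}\qquad\text{for all }R\ge1,\ t>0.
\]
\end{proposition}

In the Gaussian model with any bandwidth, take $R=c\sqrt{\log t}$ with $c$ small. This gives an algebraic rate for sub-Gaussian targets, and the rate $(\log t)^{1-s/2}$ for $\mu\in\cP_s$, $s>2$.

\subsection{Prior and related work}
The closest work is \cite{DLRR}. Its only decay estimate is for $q=1$ on a bounded time interval, while the source remains far from the target. We use its existence theory and its rigidity theorem, as stated in Section~\ref{subsec:evolution}. Our dilation identity is a weighted version of the second-moment identity in \cite[Section~3.3]{DLRR}, and our proof of Theorem~\ref{thm:convergence} for $q<1$ adapts the sublinear moment estimate found there.

For pure transport on $\R^d$, Rosenzweig, Slep\v cev, and Wang \cite{RSW} prove convergence to the target under uniform-in-time bounds on the solution. They also show that the travel time of distant mass rules out a multiplicative decay modulus independent of the source. Theorem~\ref{thm:lower} applies the same mechanism to the tail of a single solution. On the torus, Chizat, Colombo, Colombo, and Fern\'andez-Real \cite{CCCF} obtain local algebraic rates for Sobolev kernels smoother than the Coulomb kernel. Lin and Rigollet \cite{LR} obtain the global rate $o(t^{-1})$ for the uniform target on a closed manifold. They use entropy as an auxiliary functional for a flow without diffusion. We use that idea too, in order to control concentration.

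Other nonlocal mechanisms have also been combined with transport. Rotskoff, Jelassi, Bruna, and Vanden-Eijnden \cite{RJBV} derive an asymptotic $1/t$ rate for birth--death dynamics by comparing the dissipation with the square of the energy gap. Our estimate near the target is of the same kind. Gladin, Dvurechensky, Mielke, and Zhu \cite{GDMZ} obtain exponential decay for a different equation, whose reaction term comes from the MMD geometry. The jump term in \eqref{eq:pde} has the upwind form of \cite{EPSS}.

Two standard devices from other fields enter the proofs. Lemma~\ref{lem:dilation} is modeled on the IMS localization formula \cite{Simon}, and its slowly varying weights play the role of frequency envelopes \cite{Tao}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the dilation identity and the evolution identities. Section~\ref{sec:convergence} proves Theorem~\ref{thm:convergence}. Section~\ref{sec:loj} proves Theorem~\ref{thm:loj} and Proposition~\ref{prop:general}. Section~\ref{sec:rates} proves Theorems~\ref{thm:rate} and~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists what remains open. Pointwise kernel estimates are in Appendix~\ref{app}.

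\section{Energy preliminaries and evolution identities}\label{sec:prelim}
Constants $c,C>0$ may change from line to line. In Sections~\ref{subsec:tails} and~\ref{subsec:dilation}, they depend only on $d$, $q$, and any indicated subscripts. Elsewhere they may also depend on $p,a,\mu,\kappa,\lambda,W$. We say so when they depend on $\rho_0$. Throughout,
\[
 \sigma=\rho-\mu,\qquad \theta=\min\{q/2,1-q/2\},\qquad\text{so that}\quad q/2-\theta=(q-1)_+.
\]
H\"older's inequality and the condition on $p$ give
\begin{equation}\label{eq:mu-potential}
 \sup_x\int|x-y|^{q-2}\,d\mu(y)<\infty\qquad\text{if }d+q>2.
\end{equation}
Fix a smooth nonincreasing function $\eta_1$, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Put $\eta_L(x)=\eta_1(|x|/L)$, and let $B_R$ be the open ball of radius $R$ about the origin.

\subsection{Energy and dyadic tails}\label{subsec:tails}
Let $k(x,y)=\frac12(|x|^q+|y|^q-|x-y|^q)$. For a finite signed measure $\nu$ with finite $q$-th moment, set
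\[
 U_\nu(x)=2\int k(x,y)\,d\nu(y),\qquad
 \|\nu\|^2=\iint k\,d\nu\,d\nu,\qquad
 \widetilde\nu(\xi)=\int(e^{i\xi\cdot x}-1)\,d\nu(x).
\]
The formula $|x|^q=c\int(1-\cos\xi\cdot x)|\xi|^{-d-q}\,d\xi$ gives
\begin{equation}\label{eq:fourier}
 \|\nu\|^2=c_{d,q}\int|\widetilde\nu(\xi)|^2|\xi|^{-d-q}\,d\xi.
\end{equation}
Hence $\|\cdot\|$ is a seminorm, induced by a bilinear form $\langle\cdot,\cdot\rangle$. Since $\sigma$ has zero mass, $E=\|\sigma\|^2$ and $f-f(0)=U_\sigma$. Pairing $\sigma$ with $\delta_x-\delta_y$ yields
\begin{equation}\label{eq:holder}
 |f(x)-f(y)|\le2\sqrt E\,|x-y|^{q/2}.
\end{equation}

With $A_j=\{2^j\le|x|<2^{j+1}\}$, define
\[
 [\nu]=\Bigl(\sum_{j\in\mathbb Z}2^{jq}|\nu|(A_j)^2\Bigr)^{1/2},\qquad
 \cT_L(\nu)=[\one_{\{|x|\ge L\}}\nu]^2.
\]
The inclusion $\ell^1\subset\ell^2$ and Cauchy--Schwarz give
\begin{equation}\label{eq:tail-moment}
 [\nu]\le\int|x|^{q/2}\,d|\nu|,\qquad
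 \int_{|x|\ge L}|x|^b\,d|\nu|\le C_bL^{b-q/2}\cT_L(\nu)^{1/2}\quad(b<q/2).
\end{equation}
In particular, $\cT_R(\mu)\le\tau(R)^2$ for $R\ge1$. Let
\[
 \mathsf d(x,y)=\bigl|\log|x|-\log|y|\bigr|,\qquad S_\alpha(x,y)=(|x||y|)^{q/2}e^{-\alpha\mathsf d(x,y)}\quad(\alpha>0).
\]
By Young's convolution inequality on $\mathbb Z$,
\begin{equation}\label{eq:schur}
 \iint S_\alpha\,d|\nu|\,d|\nu'|\le C_\alpha[\nu][\nu'].
\end{equation}

\begin{lemma}\label{lem:tails}
We have $\|\nu\|\le C[\nu]$, and $[\nu]\le C\|\nu\|$ if $\nu\ge0$. For $R>0$ and $g\in C_c^\infty(B_{5R})$,
\begin{gather}
 \cT_{4R}(\rho)\le C\bigl(E+\cT_R(\mu)\bigr),\label{eq:tail-energy}\\
 \Bigl|\int g\,d\sigma\Bigr|\le C\sqrt E\,R^{-q/2}\max_{|\alpha|\le d+1}R^{|\alpha|}\|\partial^\alpha g\|_\infty.\label{eq:smooth-test}
\end{gather}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:schur} and $|k|\le CS_\theta$; see Lemma~\ref{lem:k}.

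Choose a smooth $0\le\psi\le1$, supported in $\{1/2<|x|<4\}$ and equal to one on $A_0$. Put $\psi_j=\psi(2^{-j}\cdot)$. Since $\psi_j(0)=0$, Fourier inversion gives $\int\psi_j\,d\nu=c\int\widehat{\psi_j}\,\widetilde\nu\,d\xi$. The $L^1$ norm of $\widehat{\psi_j}$ does not depend on $j$, so
\[
 \sum_j2^{jq}\Bigl|\int\psi_j\,d\nu\Bigr|^2
 \le C\int\sum_j2^{j(d+q)}|\widehat\psi(2^j\xi)|\,|\widetilde\nu(\xi)|^2\,d\xi\le C\|\nu\|^2.
\]
For $\nu\ge0$, the left side dominates $[\nu]^2$. For \eqref{eq:tail-energy}, take $\nu=\sigma$ and keep the indices with $2^{j+1}>4R$. The corresponding $\psi_j$ are supported in $\{|x|>R\}$.

Finally, \eqref{eq:fourier} gives $|\int g\,d\sigma|\le C\sqrt E\|g\|_{\dot H^{(d+q)/2}}$. Scaling then proves \eqref{eq:smooth-test}.
\end{proof}

\subsection{A localized dilation identity}\label{subsec:dilation}
Put $k_1(x,y)=x\cdot\nabla_xk(x,y)$. Homogeneity gives $k_1(x,y)+k_1(y,x)=qk(x,y)$, so testing the force against $x$ produces the energy. The next lemma inserts a weight into this identity.

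\begin{lemma}\label{lem:dilation}
Let $0\le\varepsilon\le\theta/4$, and let $\omega_0:\R^d\setminus\{0\}\to(0,1]$ satisfy $\omega_0(x)\le e^{\varepsilon\mathsf d(x,y)}\omega_0(y)$. Let $\eta$ be $\eta_L$ or $\eta_L(1-\eta_{L'})$, and set $\omega=\eta\omega_0$. For every signed $\nu\in L^1\cap L^p$ with finite $q$-th moment,
\begin{equation}\label{eq:dilation}
 \Bigl|\int\omega^2x\cdot\nabla U_\nu\,d\nu-q\|\omega\nu\|^2\Bigr|
 \le C[\omega_0\nu]\bigl(\varepsilon[\omega_0\nu]+[\one_{\{\eta<1\}}\omega_0\nu]\bigr).
\end{equation}
For a sufficiently small $\varepsilon=\varepsilon(d,q)>0$ and all such $\nu\ge0$,
\begin{equation}\label{eq:coercive}
 \int\omega^2x\cdot\nabla U_\nu\,d\nu\ge c[\omega_0\nu]^2-C[\one_{\{\eta<1\}}\omega_0\nu]^2.
\end{equation}
\end{lemma}
\begin{proof}
The integrals converge absolutely, because $\omega$ has compact support and $|\cdot|^{q-1}*|\nu|$ is locally bounded. By homogeneity, the difference in \eqref{eq:dilation} equals
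\[
 2\iint\omega(x)\bigl(\omega(x)-\omega(y)\bigr)k_1(x,y)\,d\nu(x)\,d\nu(y).
\]
We have $|\omega_0(x)-\omega_0(y)|\le\varepsilon\mathsf d\,e^{\varepsilon\mathsf d}\omega_0(y)$, and $\eta$ is Lipschitz in $\log|x|$. Therefore
\[
 |\omega(x)-\omega(y)|\le C\min\{1,\mathsf d\}\,e^{\theta\mathsf d/2}\,\omega_0(y)
 \bigl(\varepsilon+\one_{\{\eta<1\}}(x)+\one_{\{\eta<1\}}(y)\bigr).
\]
Lemma~\ref{lem:k} gives $\min\{1,\mathsf d\}|k_1|\le CS_\theta$, so \eqref{eq:dilation} follows from \eqref{eq:schur}.

If $\nu\ge0$, Lemma~\ref{lem:tails} gives $C\|\omega\nu\|\ge[\omega_0\nu]-[\one_{\{\eta<1\}}\omega_0\nu]$. For small $\varepsilon$, Young's inequality now yields \eqref{eq:coercive}.
\end{proof}

From now on, $\varepsilon$ denotes this value unless stated otherwise.

\subsection{Evolution identities}\label{subsec:evolution}
We use two facts from \cite{DLRR}. Both hold under Assumption~\ref{ass:basic}.
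\begin{enumerate}[label=(F\arabic*)]
\item \cite[Theorem~1.2 and Definition~2.1]{DLRR}. Equation \eqref{eq:pde} has a unique global weak solution. On bounded time intervals, $\rho_t$ is continuous in $W_1$ and in $L^1$, and $\cM_r(\rho_t)+\|\rho_t\|_{L^p}$ is bounded. On such intervals, $\nabla f_{\rho_t}$ is bounded in $W^{1,\infty}$ and continuous in $(t,x)$.
\item \cite[Lemmas~3.4--3.6 and Proposition~3.8]{DLRR}. If $\sup_nE(\rho_n)<\infty$ and $D(\rho_n)\to0$, then $\rho_n\to\mu$ narrowly and $f_{\rho_n}-f_{\rho_n}(0)\to0$ locally uniformly.
\end{enumerate}

Since $\iint|z|\,dj\le\|\lambda\|_\infty\cM_2(\kappa)\|\nabla f\|_\infty$, cutoff and mollification extend the weak formulation to all Lipschitz functions $\varphi(t,x)$:
\begin{equation}\label{eq:weak}
 \frac d{dt}\int\varphi\,d\rho=\int(\partial_t\varphi-\nabla\varphi\cdot\nabla f)\,d\rho+\iint\bigl(\varphi(x+z)-\varphi(x)\bigr)\,dj.
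\end{equation}
Such identities are understood after integration in time.

The energy identity is stated in \cite{DLRR} for $r\ge2$, so we verify it in general. Apply \eqref{eq:weak} on $[s,t]$ with $\varphi=\frac12(f_{\rho_s}+f_{\rho_t})$. The left side integrates to $E_t-E_s$. By (F1), the right side tends to $-D_s$, uniformly on $[s,t]$, as $t\to s$. Thus $E_t$ is continuously differentiable and
\[
 \frac d{dt}E_t=-D_t.
\]

The velocity is Lipschitz and $J(\rho)$ is integrable, so the solution is renormalized \cite{DL}. Let $H\in C^1[0,\infty)$ have bounded derivative and $H(0)=0$, and put $P(u)=uH'(u)-H(u)$. For bounded Lipschitz $w$,
\begin{equation}\label{eq:renorm}
\begin{aligned}
 \frac d{dt}\int wH(\rho)\,dx={}&\int\bigl(wP(\rho)\Delta f-H(\rho)\nabla w\cdot\nabla f\bigr)\,dx\\
 &+\iint\bigl(w(x+z)H'(\rho(x+z))-w(x)H'(\rho(x))\bigr)\,dj.
\end{aligned}
\end{equation}

Let $D(\rho;\Omega)$ be the dissipation with both $x$-integrals restricted to $\Omega$. If $F(x,z)$ vanishes for $x\notin\Omega$, Cauchy--Schwarz gives
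\begin{equation}\label{eq:flux}
 \iint|F|\,dj\le CD(\rho;\Omega)^{1/2}\Bigl(\iint F^2\kappa(z)\,dz\,d\rho(x)\Bigr)^{1/2}.
\end{equation}
Let $\psi\ge0$ be bounded, $1$-Lipschitz, and zero outside $\Omega$. Then $\psi(x+z)^2-\psi(x)^2\ge-2\psi(x)|z|$. Testing with $\psi^2$ shows that mass cannot leave $\Omega$ without dissipating energy there: for $s\le t$,
\begin{equation}\label{eq:persist}
 \|\psi\|_{L^2(\rho_t)}\ge\|\psi\|_{L^2(\rho_s)}-C\int_s^tD(\rho_u;\Omega)^{1/2}\,du.
\end{equation}

Finally, for $L\ge1$, define the truncated second moment
\[
 M_L(\rho)=1+2\int\Phi_L\,d\rho,\qquad \Phi_L(x)=\int_0^{|x|}u\,\eta_L(u)^2\,du.
\]
It is nondecreasing in $L$. Moreover, $\min\{|x|,L\}^2\le2\Phi_L\le4\min\{|x|,L\}^2$ and $|\nabla^2\Phi_L|\le C$. Since $\Phi_L$ is smooth and constant outside $B_{2L}$, \eqref{eq:smooth-test} gives
\begin{equation}\label{eq:M-static}
 |M_L(\rho)-M_L(\mu)|\le C\sqrt E\,L^{2-q/2}.
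\end{equation}
Taylor's formula, \eqref{eq:weak}, and \eqref{eq:flux} give
\begin{equation}\label{eq:M-crude}
 \frac d{dt}M_L\le C(M_LD)^{1/2}+C\iint|z|^2\,dj.
\end{equation}
If $\kappa\in\cP_4$, the last term is at most $CD^{1/2}$, and hence
\begin{equation}\label{eq:M-length}
 M_L(\rho_t)^{1/2}\le M_L(\rho_0)^{1/2}+C\ell(t),\qquad \ell(t):=\int_0^tD_s^{1/2}\,ds\le(tE_0)^{1/2}.
\end{equation}

\section{Convergence to the target}\label{sec:convergence}
In this section, constants may depend on $\rho_0$. In view of (F2), the task is to prevent energy from escaping to infinity. Lemma~\ref{lem:tails} gives
\begin{equation}\label{eq:bracket-bound}
 \sup_t\,[\rho_t]\le C(\sqrt{E_0}+\|\mu\|)<\infty.
\end{equation}
We first bound the velocity on average in time.

\begin{lemma}\label{lem:speed}
For every $T>0$, $\int_0^T\|\nabla f_{\rho_t}\|_\infty\,dt\le C(1+T)$.
\end{lemma}
\begin{proof}
If $q\ge1$, then $|\nabla_xk(x,y)|\le C|y|^{q-1}$. By \eqref{eq:tail-moment} and \eqref{eq:bracket-bound}, $\nabla f$ is bounded uniformly in time.

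Let $q<1$. Apply \eqref{eq:renorm} with $w=1$ and $H'(u)=\min\{\log_+u,n\}$. Then $H\ge0$ and $P(u)=(\min\{u,e^n\}-1)_+$. Since $\rho_0\in L^1\cap L^p$, the integral $\int H(\rho_0)$ is bounded uniformly in $n$. We have $u(H'(u')-H'(u))\le u'$ and $|f(x)-f(x+z)|\le2|z|^q$, so the jump term is at most $C$. Also,
\[
 \Delta f=-q(d+q-2)\,|\cdot|^{q-2}*(\rho-\mu).
\]
Use \eqref{eq:mu-potential} and let $n\to\infty$. With $\rho^\sharp=(\rho-1)_+$, we obtain
\[
 \int_0^TI_t\,dt\le C(1+T),\qquad I_t:=\iint|x-y|^{q-2}\,d\rho_t^\sharp(x)\,d\rho_t^\sharp(y).
\]
Every ball of radius $u$ has $\rho_t^\sharp$-measure at most $(2u)^{1-q/2}I_t^{1/2}$. Summing over dyadic radii and using $\rho\le1+\rho^\sharp$ gives $|\cdot|^{q-1}*\rho_t\le C(1+I_t^{1/2})$. The same bound follows for $|\nabla f_{\rho_t}|$.
\end{proof}

For $q\ge1$, we show that the largest energy ever held in a dyadic shell is controlled by the total dissipation near that shell, up to errors that can be summed.

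\begin{lemma}\label{lem:envelope}
Let $q\ge1$ and $b_j=\sup_{t\ge0}2^{jq/2}\rho_t(A_j)$. Then $\sum_{j\in\mathbb Z}b_j^2<\infty$.
\end{lemma}
\begin{proof}
The sequence $(b_j)$ is bounded by \eqref{eq:bracket-bound}. Fix $n\ge2$ and set
\begin{gather*}
 \Omega_j=\bigcup_{|i-j|\le n}A_i,\qquad \mathfrak D_j=2^{-|j|}+\int_0^\infty D(\rho_t;\Omega_j)\,dt,\\
 \bar b_j^2=\sum_i2^{-\varepsilon|i-j|}b_i^2,\qquad
 \omega_j(x)=e^{-\varepsilon|\log(2^{-j}|x|)|},\qquad u_j=[\omega_j\mu]^2.
\end{gather*}
Both $(\mathfrak D_j)$ and $(u_j)$ are summable. We claim that
\begin{equation}\label{eq:envelope}
 b_j^2\le C2^{-\varepsilon n}\bar b_j^2+C_n\mathfrak D_j+Cu_j,
\end{equation}
with $C$ independent of $n$. For large $n$, the first term is the convolution of $(b_i^2)$ with a nonnegative kernel of mass at most $1/2$. Since $(b_j)$ is bounded, iterating \eqref{eq:envelope} then proves the lemma.

Apply \eqref{eq:coercive} to $\nu=\rho_t$, with $\omega_0=\omega_j$ and $\eta=\eta_{2^{j+n}}(1-\eta_{2^{j-n}})$. This cutoff vanishes outside $\Omega_j$ and equals one on $A_i$ for $|i-j|<n$. Since $|k_1|\le CS_\theta$ for $q\ge1$, \eqref{eq:schur} gives
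\[
 \Bigl|\int\omega^2x\cdot\nabla U_\mu\,d\rho_t\Bigr|\le C[\omega_j\rho_t]\,u_j^{1/2}.
\]
As $\nabla f=\nabla U_\rho-\nabla U_\mu$, it follows that
\begin{equation}\label{eq:shell}
 [\omega_j\rho_t]^2\le C\Bigl(D(\rho_t;\Omega_j)\int_{\Omega_j}|x|^2\,d\rho_t\Bigr)^{1/2}+C2^{-\varepsilon n}\bar b_j^2+Cu_j.
\end{equation}

To prove \eqref{eq:envelope}, we may assume $b_j^2>2^{-\varepsilon n}\bar b_j^2$. Then $b_i\le2^{\varepsilon n}b_j$ for $|i-j|\le n$. With $m_j=2^{j(2-q/2)}b_j$, this gives $\int_{\Omega_j}|x|^2\,d\rho_t\le C_nm_j$ for all $t$.

Choose $s$ with $2^{jq/2}\rho_s(A_j)\ge b_j/2$, and let $\psi=(2^{j-1}-\operatorname{dist}(\cdot,A_j))_+$. Then $\int\psi^2\,d\rho_s\ge m_j/8$. By \eqref{eq:persist} and Cauchy--Schwarz in time,
\[
 \int\psi^2\,d\rho_t\ge m_j/32\qquad\text{for }s\le t\le s+cm_j/\mathfrak D_j.
\]
The function $\psi$ vanishes outside $A_{j-1}\cup A_j\cup A_{j+1}$. Hence $[\omega_j\rho_t]\ge cb_j$ on this interval, with $c$ independent of $n$. The interval contains a time at which $D(\rho_t;\Omega_j)\le C\mathfrak D_j^2/m_j$. At that time, \eqref{eq:shell} gives \eqref{eq:envelope}.
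\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Since $E_t$ is nonincreasing, it suffices to show that $\inf_tE_t=0$. By Lemma~\ref{lem:tails},
\begin{equation}\label{eq:split}
 \sqrt E\le\|\eta_L\sigma\|+C\bigl(\cT_L(\rho)+\cT_L(\mu)\bigr)^{1/2}.
\end{equation}

\emph{Case 1: $q\ge1$.} Choose times $t_n$ with $D_{t_n}\to0$. By (F2), the first term in \eqref{eq:split} tends to zero along $t_n$ for each fixed $L$. By Lemma~\ref{lem:envelope}, the second tends to zero as $L\to\infty$, uniformly in time.

\emph{Case 2: $q<1$.} Here $0\le k(x,y)\le|y|^q$, so $[f(x)-f(x+z)]_+\le U_\rho(x)+2\cM_q(\mu)$. The integral $\int U_\rho\,d\rho=2\|\rho\|^2$ is bounded along the flow. Together with \eqref{eq:flux}, this gives, for every $Z>0$,
\[
 \iint|z|^2\,dj\le CZ^2D^{1/2}+C\int_{|z|>Z}|z|^2\kappa(z)\,dz.
\]
Since $D$ is integrable in time, $\ell(L)=o(\sqrt L)$ as $L\to\infty$. Hence $\int_0^L\iint|z|^2\,dj\,dt=o(L)$. By \eqref{eq:M-crude} and Young's inequality,
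\[
 \sup_{t\le L}M_u(\rho_t)\le2M_u(\rho_0)+o(L),\qquad\text{uniformly in }u\ge1.
\]
The finite first moment gives $M_u(\rho_0)=o(u)$. Uniformly for $t\le L$, we therefore have $M_L(\rho_t)=o(L)$ and $\rho_t(|x|\ge u)\le C/u$ for $u\ge L$. In particular, $\cT_L(\rho_t)\le CL^{q-2}$.

By Lemma~\ref{lem:speed} and Chebyshev's inequality, there is $t_L\in[0,L]$ at which $D\le C/L$ and $\|\nabla f\|_\infty\le C$. At this time, apply \eqref{eq:dilation} with $\nu=\sigma$, $\omega_0=1$, $\varepsilon=0$, and $\eta=\eta_L$. It gives
\[
 q\|\eta_L\sigma\|^2\le2(M_LD)^{1/2}-\int\eta_L^2\,x\cdot\nabla f\,d\mu+o(1).
\]
The first term on the right tends to zero. By (F2), the bounded functions $\nabla f_{\rho_{t_L}}$ converge weak-$*$ to zero in $L^\infty$. Since $\eta_L^2x\mu\to x\mu$ in $L^1$, the second term also tends to zero. Now \eqref{eq:split} gives $E_{t_L}\to0$.
\end{proof}

\section{The \L{}ojasiewicz inequality}\label{sec:loj}
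In this section, $\mu\in\cP_2$ and $\rho\in\cP_r\cap L^p$.

\subsection{Transport controls distant mass}
Let $R\ge1$, $R_1\ge16R$, and $L\ge1$. Take
\begin{equation}\label{eq:omega}
 \omega_0(x)=\min\{1,|x|/R_1\}^\varepsilon,\qquad \omega=\eta_L(1-\eta_{8R})\,\omega_0.
\end{equation}
Let $\chi\in C_c^\infty(B_{5R})$ be a rescaling of a fixed cutoff, with $0\le\chi\le1$ and $\chi=1$ on $B_{4R}$. Decompose
\begin{equation}\label{eq:decomposition}
 \sigma=\chi\sigma+\rho'-\mu',\qquad \rho'=(1-\chi)\rho,\qquad\mu'=(1-\chi)\mu.
\end{equation}
Note that $\rho'=\rho$ on the support of $\omega$.

\begin{lemma}\label{lem:virial}
With $c,C$ depending only on $d$ and $q$,
\[
 \int\omega^2x\cdot\nabla f\,d\rho\ge c\,\cT_{R_1}(\rho)-C\,\cT_L(\rho)-C(R/R_1)^{2\varepsilon}\bigl(E+C_\mu\tau(R)^2\bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:coercive} and \eqref{eq:tail-energy},
\[
 \int\omega^2x\cdot\nabla U_{\rho'}\,d\rho\ge c[\omega_0\rho']^2-C\cT_L(\rho)-C(R/R_1)^{2\varepsilon}\bigl(E+\tau(R)^2\bigr).
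\]

Let $|x|\ge8R$. We have $k_1(x,0)=0$, and $|\partial_y^\alpha k_1(x,y)|\le C_\alpha|x|^{q-|\alpha|}$ for $y\in B_{5R}$. Thus \eqref{eq:smooth-test}, applied to $\chi k_1(x,\cdot)$, gives
\[
 |x\cdot\nabla U_{\chi\sigma}(x)|\le C\sqrt E\,R^{1-q/2}|x|^{q-1}.
\]
By \eqref{eq:k1-linear}, Cauchy--Schwarz, and \eqref{eq:mu-potential},
\[
 |x\cdot\nabla U_{\mu'}(x)|\le C_\mu\tau(R)\,|x|^{(q-1)_+}.
\]
Both quantities are at most $C(\sqrt E+C_\mu\tau(R))|x|^{q/2}(R/|x|)^\theta$. Since $\omega^2\le\omega_0\,(|x|/R_1)^\varepsilon$, \eqref{eq:tail-moment} bounds their integrals against $\omega^2\,d\rho$ by
\[
 C\bigl(\sqrt E+C_\mu\tau(R)\bigr)(R/R_1)^\varepsilon[\omega_0\rho'].
\]
We conclude by Young's inequality and $[\omega_0\rho']^2\ge\cT_{R_1}(\rho)$.
\end{proof}

\subsection{Jumps control the remaining energy}
Define
\[
 G(R)=\iint_{B_R\times B_R}[f(x)-f(y)]_+\,d\rho(x)\,d\mu(y).
\]

\begin{proposition}\label{prop:static}
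There is $\Lambda=\Lambda(d,q)\ge16$ such that, for all $R,L\ge1$,
\[
 E\le2G(\Lambda R)+C\bigl((M_LD)^{1/2}+\cT_L(\rho)+\tau(R)^2\bigr).
\]
\end{proposition}
\begin{proof}
Put $R_1=\Lambda R$, $B=B_{R_1}$, and $\sigma_B=\mu(B)\one_B\rho-\rho(B)\one_B\mu$. This measure has zero mass, so
\[
 E-\|\sigma-\sigma_B\|^2\le2\langle\sigma,\sigma_B\rangle=\iint_{B\times B}\bigl(f(x)-f(y)\bigr)\,d\rho(x)\,d\mu(y)\le G(R_1).
\]
We have $\sigma-\sigma_B=\one_{B^c}\sigma+\mu(B^c)\one_B\rho-\rho(B^c)\one_B\mu$. Lemma~\ref{lem:tails} and \eqref{eq:tail-moment} give
\[
 \|\sigma-\sigma_B\|^2\le C_{d,q}\bigl(\cT_{R_1}(\rho)+\cT_{R_1}(\mu)\bigr).
\]
Estimate $\cT_{R_1}(\rho)$ by Lemma~\ref{lem:virial}, whose left side is at most $2(M_LD)^{1/2}$. The resulting term $C_{d,q}\Lambda^{-2\varepsilon}E$ is at most $E/2$ when $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loj}]
We may assume $E>0$. Assumption~\ref{ass:rate}(ii) and $W(u)\ge u$ imply
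\begin{equation}\label{eq:tau}
 \tau(u)\le CW(\Lambda u)^{-3}\le Cu^{-3}.
\end{equation}
Fix a small constant $e_0\le W(\Lambda)^{-2}$, and choose $R\ge1$ with $W(\Lambda R)=\min\{E,e_0\}^{-1/2}$. Then $\tau(R)^2\le Ce_0^2E$, so this term can be absorbed in Proposition~\ref{prop:static}.

Since $1/(\lambda(x)\kappa(y-x))\le W(|x|)W(|y|)$, Cauchy--Schwarz gives
\[
 G(\Lambda R)^2\le D\int W(|y|)\mu(y)^2\,dy\int_{B_{\Lambda R}}W(|x|)\,d\rho(x).
\]
If $E\ge e_0$, the last integral is at most $e_0^{-1/2}$. Suppose that $E<e_0$. By \eqref{eq:tail-moment}, \eqref{eq:tail-energy}, and \eqref{eq:tau}, $\rho(|x|\ge u)\le C(\sqrt E+W(u)^{-3})$ for $u\ge4$. Hence
\[
 \int_{B_{\Lambda R}}W(|x|)\,d\rho\le W(4)+C\int_4^{\Lambda R}\bigl(\sqrt E+W(u)^{-3}\bigr)\,dW(u)\le C.
\]
In both cases, $G(\Lambda R)\le CD^{1/2}$. Since $M_L\ge1$, we have proved
\begin{equation}\label{eq:loj-truncated}
 E\le C(M_LD)^{1/2}+C\cT_L(\rho)\qquad\text{for all }L\ge1.
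\end{equation}

The definition of $\cN_a$ gives $\rho(|x|\ge u)\le\cN_au^{-a}$ for $u\ge1$. Therefore
\begin{equation}\label{eq:N-bounds}
 M_L\le4\cN_aL^{2-a},\qquad \cT_L(\rho)\le C\cN_a^2L^{q-2a},\qquad E\le C\cN_a^2.
\end{equation}
Take $L=(C_*\cN_a^2/E)^{1/(2a-q)}$. For large $C_*$, we have $L\ge1$, and the last term of \eqref{eq:loj-truncated} is at most $E/2$. Thus $E^2\le C\cN_aL^{2-a}D$, which is the assertion.
\end{proof}

\subsection{A rate for general targets and proposals}
The next argument bounds the length of the trajectory by a power of the energy.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Constants here may depend on $\cN_1(\rho_0)$. In particular, $E_0\le C$. Fix $R$ and write $W=W(\Lambda R)$. It suffices to consider the initial time interval on which $E_t>C_1\tau(R)^2$, with $C_1$ large.

By \eqref{eq:M-length}, $M_u(\rho_t)\le C(u+\ell^2)$ for $u\ge1$. Take $L=C_1E^{-1/(2-q)}+\ell^2\ge1$. Then $M_u\le Cu$ for $u\ge L$, and so $\cT_L(\rho_t)\le CL^{q-2}\le CC_1^{q-2}E$. For large $C_1$, Proposition~\ref{prop:static} yields
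\[
 E\le CG(\Lambda R)+C\bigl(E^{-1/(4-2q)}+\ell\bigr)D^{1/2}.
\]
Let $m\ge2$ be the conjugate exponent of $\min\{p,2\}$. By \eqref{eq:holder}, the oscillation of $f$ on $B_{\Lambda R}$ is at most $CW$. H\"older's inequality gives $G(\Lambda R)\le C(W^{m-1}D)^{1/m}\le CWD^{1/m}$. Whichever of the two terms above is larger, we obtain
\[
 E\le CYD^{1/2},\qquad Y:=(W/E)^b+\ell,\qquad b:=\max\{m/2,1/(4-2q)\}.
\]
It follows that $\ell'=D^{1/2}\le CYD/E$. Thus $Y'\le C_2YD/E$ for some $C_2\ge b$, and $YE^{C_2}$ is nonincreasing. Consequently, $Y\le C(W/E)^{C_2}$ and
\[
 -\frac d{dt}E=D\ge cE^2(E/W)^{2C_2}.
\]
Integration gives $E_t\le CWt^{-1/(1+2C_2)}$.
\end{proof}

\section{Moment propagation and optimal decay}\label{sec:rates}
Assumption~\ref{ass:rate} holds throughout this section.

\subsection{Growth of truncated moments}
Estimate \eqref{eq:M-crude} allows $M_L$ to grow by a fixed factor each time the energy is halved. This is why the exponent in Proposition~\ref{prop:general} is not explicit. We now gain a small power of the energy.

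Far from the target, the mean jump displacement is a positive multiple of $-\nabla f$, up to an error caused by concentration of $\rho$. Lemma~\ref{lem:virial} handles the first part. The error is offset by the dissipation of a weighted entropy.

\begin{proposition}\label{prop:stage}
There are $\delta,h_*>0$ and $C<\infty$, independent of $\rho_0$, with the following property. If $E_{t_1}\le h\le h_*$ with $h>0$, and if $t_2\ge t_1$ and $L\ge1$, then
\[
 M_L(\rho_{t_2})\le M_L(\rho_{t_1})+Ch^\delta\sup_{[t_1,t_2]}M_L
 +C\int_{t_1}^{t_2}\bigl(\cT_L(\rho_t)+h^{1+\delta}+h^\delta(M_LD)^{1/2}\bigr)\,dt.
\]
\end{proposition}
\begin{proof}
Set $R=h^{-1/6}$ and $R_1=h^{-1/5}$. Choose $h_*\le1$ so small that $R_1\ge16R$ and $\lambda=\lambda_\infty$ outside $B_R$. If $L<8R$, the assertion follows from \eqref{eq:M-static}. We therefore assume $L\ge8R$.

We use the notation \eqref{eq:omega}--\eqref{eq:decomposition}, and define
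\[
 \phi(x)=\int_0^{|x|}u\,\omega(u)^2\,du,\qquad w=|\nabla\phi|=|x|\,\omega^2.
\]
Both functions vanish on $B_{8R}$, and $w$ has compact support. Also, $|\nabla^2\phi|+|\nabla w|\le C$ and $\int w^2\,d\rho\le4M_L$. A term is \emph{negligible} if its absolute value is at most
\[
 C\bigl(h^{1+\delta}+h^\delta(M_LD)^{1/2}\bigr)
\]
for some $\delta=\delta(d,q)>0$. We denote such terms by $\mathrm{Err}$.

\emph{Step 1: Two kinds of negligible terms.}
By \eqref{eq:tau}, $\tau(R)\le C\sqrt h$. Hence \eqref{eq:tail-energy} and \eqref{eq:tail-moment} give
\begin{equation}\label{eq:far-mass}
 \cT_{4R}(\rho)\le Ch,\qquad \int_{|x|\ge4R}|x|^{(q-1)_+}\,d(\rho+\mu)\le C\sqrt h\,R^{-\theta}.
\end{equation}
It follows that
\begin{equation}\label{eq:err1}
 \int w\,\mathsf e\,d\rho=\mathrm{Err},\qquad\text{where }\mathsf e(x):=\sqrt h\,|x|^{(q-1)_+-1}.
\end{equation}

Next, put $\mathcal L(x)=1+\log_+(1/\rho(x))$. Comparing $\rho(x)$ with $\langle x\rangle^{-2d-2}$ gives
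\[
 \rho\mathcal L^2\le C\langle x\rangle^{q/4}\rho+C\langle x\rangle^{-d-1}.
\]
Since $[\rho]\le C$ and $\sqrt h\le1/R$, we obtain
\begin{equation}\label{eq:log}
 \int\mathcal L^2\,d\rho\le C,\qquad\int_{|x|\ge4R}\mathcal L^2\,d\rho\le C/R.
\end{equation}
Let $Z=\{(x,z):|x|\ge4R\text{ or }|z|\ge4R\}$. Outside $Z$, both $x$ and $x+z$ lie in $B_{8R}$. By \eqref{eq:flux}, \eqref{eq:log}, and $\kappa\in\cP_6$,
\begin{equation}\label{eq:err2}
 \iint_Z(1+|z|)^2\mathcal L(x)\,dj\le C(D/R)^{1/2}=\mathrm{Err}.
\end{equation}

\emph{Step 2: The potentials of $\chi\sigma$ and $\mu'$.}
Assume $d+q>2$. We use the Taylor remainder $\mathsf R_z$, the second difference $\delta_z^2$, and the kernels $N$ and $\Gamma$ of Lemma~\ref{lem:K}. Write
\[
 f=g+K*\rho'-K*\mu',\qquad g=K*(\chi\sigma).
\]
We claim that, for $|x|\ge8R$ and all $z$,
\begin{equation}\label{eq:g-bounds}
 |\nabla^2g(x)|\le C\mathsf e(x),\qquad|\mathsf R_zg(x)|\le C\mathsf e(x)|z|^2,\qquad N*\mu'(x)\le C\mathsf e(x).
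\end{equation}
For $|x|\ge6R$ and $i=1,2$, apply \eqref{eq:smooth-test} to $\chi\nabla^iK(x-\cdot)$. This gives $|\nabla^ig(x)|\le C\sqrt h\,|x|^{q-i}$. The first bound follows, as does the second for $|z|\le|x|/4$.

If $|z|\ge|x|/4$ and $|y|\ge1$, then $|K(x+z-y)-K(x-y)|\le C|z|^q|y|^{(q-1)_+}$. By \eqref{eq:holder} and \eqref{eq:far-mass}, the function $g=f-K*(\rho'-\mu')$ satisfies $|g(x+z)-g(x)|\le C\sqrt h\,|z|^q$. With the gradient bound, this gives $|\mathsf R_zg(x)|\le C\sqrt h\,|x|^{q-2}|z|^2$.

For the third bound, the region $|y|\le|x|/2$ contributes at most $C\sqrt h\,|x|^{q-2}$. The function $N^2*\mu$ is bounded by \eqref{eq:mu-potential}. By Cauchy--Schwarz, the remaining region contributes at most $C\mu(|y|\ge|x|/2)^{1/2}\le C\tau(R)/|x|$.

\emph{Step 3: The moment.}
We show that, for a constant $C_0\ge0$,
\begin{equation}\label{eq:moment-step}
 \frac d{dt}\int\phi\,d\rho\le C\cT_L(\rho)+C_0\lambda_\infty\int w\,(f-\kappa*f)\,d\rho+\mathrm{Err}.
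\end{equation}
Taylor's formula and \eqref{eq:err2} give
\[
 \frac d{dt}\int\phi\,d\rho=\int\nabla\phi\cdot(-\nabla f+\lambda_\infty\mathsf b)\,d\rho+\mathrm{Err},
 \qquad\mathsf b(x):=\int z\,[f(x)-f(x+z)]_+\kappa(z)\,dz.
\]
Since $R/R_1=h^{1/30}$, Lemma~\ref{lem:virial} gives
\begin{equation}\label{eq:virial-step}
 -\int\nabla\phi\cdot\nabla f\,d\rho\le C\cT_L(\rho)+\mathrm{Err}.
\end{equation}

If $d=q=1$, then $f'(y)=2\sigma((y,\infty))\ge-2\tau(R)^2/y^2$ for $y\ge R$. Only $z>0$ contributes positively to $\mathsf b$, so $\mathsf b(x)\le C\mathsf e(x)$ for $x\ge8R$. By symmetry, $\nabla\phi\cdot\mathsf b\le Cw\mathsf e$ on both half-lines. Thus \eqref{eq:moment-step} holds with $C_0=0$.

Let $d+q>2$. Using $[u]_+=\frac12(u+|u|)$ and the radial symmetry of $\kappa$, we find
\[
 \mathsf b=-\frac{\cM_2(\kappa)}{2d}\nabla f-\frac12\int z\,\mathsf R_zf\,\kappa(z)\,dz+\mathsf b_1,
 \qquad|\mathsf b_1|\le\frac14\int|z||\delta_z^2f|\,\kappa(z)\,dz.
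\]
The first term is handled by \eqref{eq:virial-step}. By \eqref{eq:g-bounds}, the second equals $-\frac12\Gamma*\rho'+O(\mathsf e)$ on the support of $w$. The kernel $\Gamma$ is odd and $|x||\Gamma(x)|\le C\langle x\rangle^{(q-1)_+}$. Hence, by \eqref{eq:far-mass},
\[
 \Bigl|\int\nabla\phi\cdot(\Gamma*\rho')\,d\rho\Bigr|
 =\frac12\Bigl|\iint\bigl(\nabla\phi(x)-\nabla\phi(y)\bigr)\cdot\Gamma(x-y)\,d\rho'(x)\,d\rho'(y)\Bigr|\le ChR^{-2\theta}.
\]
For the third term, note that $f-\kappa*f=-\frac12\int\delta_z^2f\,\kappa(z)\,dz$. On the support of $w$, Lemma~\ref{lem:K} and \eqref{eq:g-bounds} give
\[
 |\mathsf b_1|\le C\langle\cdot\rangle^{q-2}*\rho'+C\mathsf e,\qquad
 f-\kappa*f\ge c\langle\cdot\rangle^{q-2}*\rho'-C\mathsf e.
\]
Thus $|\mathsf b_1|\le C_0(f-\kappa*f)+C\mathsf e$, and \eqref{eq:moment-step} follows from \eqref{eq:err1}.

\emph{Step 4: The entropy.}
Let $d+q>2$, and define
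\[
 H(u)=\int_0^u\log\min\{s,1\}\,ds,\qquad P(u)=uH'(u)-H(u)=\min\{u,1\}.
\]
Then $|H'(\rho)|\le\mathcal L$ and $|H(\rho)|\le\rho\mathcal L$. We show that
\begin{equation}\label{eq:entropy-step}
 \frac d{dt}\int wH(\rho)\,dx\le-\lambda_\infty\int w\,(f-\kappa*f)\,d\rho+\mathrm{Err}.
\end{equation}
Identity \eqref{eq:renorm} holds for this $H$. To see this, replace $H'$ by $\max\{H',-n\}$ and let $n\to\infty$. The term containing $H'(\rho(x+z))$ converges monotonically. The others converge by dominated convergence, because $w$ has compact support and $u|H'(u)|\le1$.

By Cauchy--Schwarz and \eqref{eq:log}, the term $\int H(\rho)\nabla w\cdot\nabla f\,dx$ is negligible. Since $\Delta K\le0$, \eqref{eq:g-bounds} gives
\[
 \Delta f(x)\le C\mathsf e(x)+C\int_{|x-y|<1}|x-y|^{q-2}\,d\mu'(y)\qquad(|x|\ge8R).
\]
Use $P(\rho)\le\rho$ for the first term. For the second, use $P(\rho)\le1$ and integrate in $x$ first. This yields
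\[
 \int wP(\rho)\Delta f\,dx\le C\int w\mathsf e\,d\rho+C\int|y|\,d\mu'(y)=\mathrm{Err},
\]
because $\int|y|\,d\mu'\le\tau(R)^2/R$.

In the jump term of \eqref{eq:renorm}, we may replace $w(x)$ by $w(x+z)$, by \eqref{eq:err2}. The inequality $\log s\le s-1$ gives, for $u,u'>0$,
\[
 u\bigl(H'(u')-H'(u)\bigr)=P(u)\log\frac{P(u')}{P(u)}+\bigl(u-P(u)\bigr)\log P(u')\le u'-u+uP(u').
\]
The jump term is therefore at most $I_1-I_2+I_3+\mathrm{Err}$, where
\begin{gather*}
 I_1=\iint w(x)\lambda(x+z)[f(x+z)-f(x)]_+\kappa(z)\,dz\,d\rho(x),\\
 I_2=\iint w(x+z)\,dj,\qquad I_3=\iint w(x+z)P(\rho(x+z))\,dj.
\end{gather*}
In $I_1$, we have exchanged the departure and arrival points, using that $\kappa$ is even.

On the support of $w$, we have $\lambda(x+z)=\lambda_\infty$ unless $|z|\ge|x|/2$. By \eqref{eq:holder}, those $z$ contribute $O(\sqrt h/|x|)$ to the inner integral of $I_1$. So \eqref{eq:err1} allows us to replace $\lambda(x+z)$ by $\lambda_\infty$. In $I_2$, \eqref{eq:err2} allows us to replace $w(x+z)$ by $w(x)$. Since $[u]_+-[-u]_+=u$,
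\[
 I_1-I_2=-\lambda_\infty\int w\,(f-\kappa*f)\,d\rho+\mathrm{Err}.
\]
For $I_3$, apply \eqref{eq:flux}. When $|x|\ge4R$, use $P(u)^2\le u$. When $|x|<4R$, use $P\le1$ and $w(x+z)\le2|z|\one_{\{|z|\ge4R\}}$. Then
\[
 I_3^2\le CD\Bigl(\|\kappa\|_\infty\,\rho(|x|\ge4R)\,M_L+\int_{|z|\ge4R}|z|^2\kappa(z)\,dz\Bigr)\le C\sqrt h\,M_LD.
\]
This proves \eqref{eq:entropy-step}.

\emph{Step 5: Conclusion.}
Add $C_0$ times \eqref{eq:entropy-step} to \eqref{eq:moment-step}, and integrate over $[t_1,t_2]$. The terms containing $f-\kappa*f$ cancel. By \eqref{eq:log}, the entropy at either endpoint satisfies
\[
 \Bigl|\int wH(\rho)\,dx\Bigr|\le C(M_L/R)^{1/2}\le Ch^{1/12}M_L.
\]
It remains to replace $\phi$ by $\Phi_L$. We have $0\le\Phi_L-\phi\le R_1^2$ and $\chi(\Phi_L-\phi)=\chi|x|^2/2$. By \eqref{eq:smooth-test} and \eqref{eq:far-mass},
\[
 \Bigl|\int(\Phi_L-\phi)\,d(\rho_t-\mu)\Bigr|\le CR_1^2\sqrt h=Ch^{1/10}\qquad(t=t_1,t_2).
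\]
Taking the difference between the two times completes the proof.
\end{proof}

\subsection{The upper bound}
We sum Proposition~\ref{prop:stage} over dyadic levels of the energy. At each level there is a radius $L_n$ that separates two regimes. Well below it, the energy controls $M_L$. Well above it, $M_L$ has not had time to grow.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $A(t)=\sup_{L\ge1}L^{a-2}M_L(\rho_t)$, so that $\cN_a\le A\le4\cN_a$. By \eqref{eq:M-length},
\begin{equation}\label{eq:A-finite}
 A(t)\le2A(0)+CtE_0.
\end{equation}
Let $h_0\le h_*$ be a constant, chosen below independently of $\rho_0$. Let $t_0$ be the first time at which $E_t\le h_0$. By Proposition~\ref{prop:general} and \eqref{eq:A-finite}, both $t_0$ and $A(t_0)$ are bounded in terms of $\cN_a(\rho_0)$.

Fix $T>t_0$, and set
\[
 \bar A=\sup_{[t_0,T]}A<\infty,\qquad h_n=2^{-n}h_0,\qquad L_n=(C_*\bar A^2/h_n)^{1/(2a-q)}.
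\]
Let $I_n=\{t\in[t_0,T]:h_n/2<E_t\le h_n\}$, which is an interval or empty. By \eqref{eq:N-bounds}, we can fix $C_*\ge1$ so that the last term of \eqref{eq:loj-truncated}, with $L=L_n$, is at most $h_n/4$. Then $D\ge ch_n^2/(\bar AL_n^{2-a})$ on $I_n$. Since $\int_{I_n}D\,dt\le h_n$,
\[
 |I_n|\le C\bar AL_n^{2-a}/h_n,\qquad\int_{I_n}D^{1/2}\,dt\le C(\bar AL_n^{2-a})^{1/2}.
\]

Let $t\in I_n$ and $L\ge L_n$. Apply Proposition~\ref{prop:stage} with $h=h_i$ on the closure of each $I_i\cap[t_0,t]$, $i\le n$, and sum. The terms containing $h_i^\delta$ total at most $Ch_0^\delta\bar AL^{2-a}$. For the tail term, use
\[
 \cT_L\le Ch_n(L_n/L)^{2a-q}\quad\text{on }[t_0,T],\qquad\sum_{i\le n}|I_i|\le C\bar AL_n^{2-a}/h_n.
\]
We obtain
\begin{equation}\label{eq:large-L}
 M_L(\rho_t)\le\bigl(A(t_0)+Ch_0^\delta\bar A\bigr)L^{2-a}+C\bar AL_n^{2-a}(L_n/L)^{2a-q}.
\end{equation}
On the other hand, \eqref{eq:M-static} gives, for every $L\ge1$,
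\begin{equation}\label{eq:small-L}
 L^{a-2}M_L(\rho_t)\le1+\cM_2(\mu)+C\bar A(L/L_n)^{a-q/2}.
\end{equation}

We choose three constants in order. First, take $\alpha\in(0,1)$ so that the last term of \eqref{eq:small-L} is at most $\bar A/2$ when $L\le\alpha L_n$. If $L\ge\alpha L_n$ and $B\ge1/\alpha$, use $M_L\le M_{BL}$ and \eqref{eq:large-L}. As $0\le2-a\le1$,
\[
 L^{a-2}M_L(\rho_t)\le BA(t_0)+CBh_0^\delta\bar A+C\alpha^{-1}(\alpha B)^{q-2a}\bar A.
\]
Next, take $B$ so large that the last term is at most $\bar A/4$. Finally, take $h_0$ so small that the middle term is at most $\bar A/4$.

A time in $[t_0,T]$ that lies in no $I_n$ has $\rho_t=\mu$. In all cases, therefore,
\[
 \bar A\le1+\cM_2(\mu)+BA(t_0)+\bar A/2.
\]
This bounds $\bar A$ independently of $T$. With \eqref{eq:A-finite} on $[0,t_0]$, it proves the moment bound. Theorem~\ref{thm:loj} now gives $\frac d{dt}E_t\le-cE_t^{1+1/\gamma_a}$ for all $t\ge0$, and integration gives the rate.
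\end{proof}

\subsection{The lower bounds}
Fast decay would make the trajectory too short to remove the initial tail. We quantify this with \eqref{eq:persist}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Constants may now depend on $\rho_0$. Let $\psi_L=\min\{(|x|-L)_+,L\}$. For every probability measure $\nu$,
\[
 L\,\nu(|x|\ge2L)^{1/2}\le\|\psi_L\|_{L^2(\nu)}\le L\,\nu(|x|\ge L)^{1/2}.
\]
Cauchy--Schwarz and the energy identity give
\begin{equation}\label{eq:dyadic-length}
 \int_u^{2u}D_t^{1/2}\,dt\le(uE_u)^{1/2}.
\end{equation}

(i) Here $\cN_a(\rho_0)<\infty$ and $1-\gamma_a=(2-a)/(a+2-q)>0$. Theorem~\ref{thm:rate} and \eqref{eq:dyadic-length} give $\ell(t)\le Ct^{(1-\gamma_a)/2}$. For $t\ge1$, take $L=Bt^{1/(a+2-q)}$, so that $\ell(t)\le C(L/B)^{1-a/2}$. If $B$ is large, \eqref{eq:persist} gives
\[
 L\,\rho_t(|x|\ge L)^{1/2}\ge cL^{1-a/2}-C\ell(t)\ge\tfrac c2L^{1-a/2}.
\]
By \eqref{eq:tail-moment}, \eqref{eq:tail-energy}, and \eqref{eq:tau},
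\[
 cL^{q-2a}\le\cT_L(\rho_t)\le C(E_t+L^{-6}).
\]
Hence $E_t\ge ct^{-\gamma_a}$ for large $t$.

(ii) The layer-cake formula shows that $\rho_0\in\cP_2$. We first show that a fixed fraction of the tail at distance of order $T$ is still present at time $T$. Let
\[
 V(t)=\bigl(1+\|\lambda\|_\infty\cM_2(\kappa)\bigr)\|\nabla f_{\rho_t}\|_\infty,\qquad S(t)=\int_0^tV(s)\,ds.
\]
By Lemma~\ref{lem:speed}, $S(T)\le C_1T$ for $T\ge1$. Put $L=2C_1T$ and $\varphi_t=\min\{(|x|-L+S(t))_+,L\}$. In \eqref{eq:weak}, transport and jumps together contribute at least $-V\rho_t(\varphi_t>0)$. The time derivative of $\varphi_t$ contributes $V\rho_t(0<\varphi_t<L)$. Therefore
\[
 \frac d{dt}\int\varphi_t\,d\rho_t\ge-V\rho_t(\varphi_t=L)\ge-\frac VL\int\varphi_t\,d\rho_t.
\]
Since $S(T)\le L/2$, this gives $\rho_T(|x|\ge L/2)\ge e^{-1/2}\rho_0(|x|\ge2L)$.

Apply \eqref{eq:persist} to $\psi_{L/4}$ on $[T,t]$, and let $t\to\infty$ along a sequence on which $D_t\to0$. By (F2), for large $T$,
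\[
 \frac c{\log T}\le\|\psi_{L/4}\|_{L^2(\rho_T)}\le\tau(L/4)+C\int_T^\infty D_t^{1/2}\,dt.
\]
If $E_t=o(t^{-1}(\log t)^{-4})$, then \eqref{eq:tau} and \eqref{eq:dyadic-length} make the right side $o(1/\log T)$. This is a contradiction.
\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}
The jump-modified flow converges to its target throughout the well-posedness class of \cite{DLRR}. Under Assumption~\ref{ass:rate}, the best decay exponent of the energy for sources with $r\le2$ moments is $(2r-q)/(r+2-q)$, in every dimension.

Three questions are not settled here. First, we have not proved that Assumption~\ref{ass:rate}(ii) or (iii) is necessary for this exponent, nor computed $\Lambda$. Isotropy is used only in Proposition~\ref{prop:stage}. Second, for sources with more than two moments our bound remains $O(t^{-1})$, and we do not know whether that exponent is optimal. Third, at $r=2$ the upper and lower bounds have the same exponent but differ by a power of $\log t$.

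\appendix
\section{Kernel estimates}\label{app}

\begin{lemma}\label{lem:k}
For distinct nonzero $x$ and $y$, we have $|k|\le CS_\theta$ and $\min\{1,\mathsf d\}|k_1|\le CS_\theta$. If $q\ge1$, then $|k_1|\le CS_\theta$. Moreover,
\begin{equation}\label{eq:k1-linear}
 |k_1(x,y)|\le C|y|\bigl(|x|^{q-1}+\one_{\{q<1\}}|x-y|^{q-1}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $|y|\le|x|$, we have $|k(x,y)|\le C(|y|^q+|y||x|^{q-1})\le CS_\theta(x,y)$, and $k$ is symmetric. Next,
\[
 k_1(x,y)=\frac q2\bigl(|x|^q-x\cdot(x-y)|x-y|^{q-2}\bigr).
\]
For $|y|\le|x|/2$, the mean-value theorem gives $|k_1|\le C|y||x|^{q-1}$, which implies all the bounds.

For $|y|\ge|x|/2$, use $|k_1|\le C(|x|^q+|x||x-y|^{q-1})$. This gives \eqref{eq:k1-linear}. It also gives $|k_1|\le CS_\theta$, unless $q<1$ and $|y|\le2|x|$. In that case, the factor $\mathsf d(x,y)\le C|x-y|/|x|$ removes the singularity.
\end{proof}

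For a function $u$, write
\[
 \mathsf R_zu(x)=u(x+z)-u(x)-z\cdot\nabla u(x),\qquad\delta_z^2u=\mathsf R_zu+\mathsf R_{-z}u.
\]

\begin{lemma}\label{lem:K}
Let $d+q>2$, and let $\kappa\in\cP_3$ be a radial density. Set
\[
 N(x)=\langle x\rangle^{q-2}+\one_{\{|x|<1\}}|x|^{q-1},\qquad\Gamma(x)=\int z\,\mathsf R_zK(x)\,\kappa(z)\,dz.
\]
Then $\Gamma$ is odd, $|\Gamma|\le CN$, and
\[
 \int(1+|z|)|\delta_z^2K(x)|\,\kappa(z)\,dz\le C\langle x\rangle^{q-2},\qquad(K-\kappa*K)(x)\ge c\langle x\rangle^{q-2}.
\]
\end{lemma}
\begin{proof}
Oddness follows from the substitution $z\mapsto-z$. We have $|\mathsf R_zK(x)|\le C|z|^2|x|^{q-2}$. This follows from Taylor's formula if $|z|\le|x|/2$, and from estimating each term otherwise. It proves the upper bounds for $|x|\ge1$. For $|x|<1$, use instead
\[
 |\mathsf R_zK(x)|\le C(1+|z|^q+|z||x|^{q-1}),\qquad|\delta_z^2K(x)|\le C(1+|z|^q).
\]

The distributional Laplacian of $|x|^q$ is the positive function $q(d+q-2)|x|^{q-2}$. On the ball of radius $u$ about $x$, it is at least $c(|x|+u)^{q-2}$. The mean of $|\cdot|^q$ over the boundary of that ball therefore exceeds $|x|^q$ by at least $cu^2(|x|+u)^{q-2}$. Integrating against the radial law of $\kappa$ gives the lower bound.
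\end{proof}

\end{document}
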